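# A short proof of Li's stabilization theorem for Schubert products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nan Li proved that the Schubert expansion of $\mathfrak S_{1^n\times w}\,\mathfrak S_{1^n\times u}$ stabilizes by $n=\ell(w)+\ell(u)$. This gives a canonical expansion of a product of two Stanley symmetric functions. We prove her theorem, including the bound, in half a page from the defining recurrence of Schubert polynomials, by looking at the position of the entry 1 in a new term. The same idea gives a short proof of the exact stabilization formula of Hardt and Wallach.

## 1. The theorem and its known proofs

### Notation

Let $S_\infty$ be the group of permutations of $\{1,2,\dots\}$ that move finitely many points. Write $\ell(v)$ for the number of inversions of $v$, and $s_i$ for the transposition $(i,i+1)$. Call $i$ a *descent* of $v$ if $v(i)>v(i+1)$. The permutation $1\times v$ has one-line notation $1,\,v(1)+1,\,v(2)+1,\dots$. Applying this operation $n$ times gives $1^n\times v$.

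Let $s_i$ act on $\mathbb Z[x_1,x_2,\dots]$ by exchanging $x_i$ and $x_{i+1}$, and put
$$\partial_i f=\frac{f-s_if}{x_i-x_{i+1}}.$$
The Schubert polynomials of Lascoux and Schützenberger form the $\mathbb Z$-basis $\{\mathfrak S_v\}_{v\in S_\infty}$ of this ring in which $\mathfrak S_v$ is homogeneous of degree $\ell(v)$, $\mathfrak S_{\mathrm{id}}=1$, and
$$
\partial_i\mathfrak S_v=\begin{cases}\mathfrak S_{vs_i}&\text{if $i$ is a descent of $v$,}\\ 0&\text{otherwise.}\end{cases}\tag{1}
$$
See [Mac] or [LLS, §2.2]. Our proof of Li's theorem uses nothing else about them. As in [Li], the Stanley symmetric function is the coefficientwise limit $F_v=\lim_{n\to\infty}\mathfrak S_{1^n\times v}$.

Write $\langle f,v\rangle$ for the coefficient of $\mathfrak S_v$ in $f$, and say that $v$ *occurs* in $f$ if $\langle f,v\rangle\ne0$. Fix $w,u\in S_\infty$ and put
$$P_n=\mathfrak S_{1^n\times w}\,\mathfrak S_{1^n\times u},\qquad k=\ell(w)+\ell(u).$$
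Let $V_0$ be the set of permutations occurring in $P_0$. For $n\ge1$, let $V_n$ be the set of $v$ occurring in $P_n$ with $v(1)\ne1$.

**Theorem 1** (Li [Li, Theorem 1.1]).

(a) *For all $n\ge0$ and $v\in S_\infty$, we have $\langle P_{n+1},1\times v\rangle=\langle P_n,v\rangle$. Thus every term of $P_n$ reappears in $P_{n+1}$, shifted and with the same coefficient, and $V_{n+1}$ indexes exactly the new terms.*

(b) *For all $n\ge k$,*
$$P_n=\sum_{j=0}^{k}\sum_{v\in V_j}\langle P_j,v\rangle\,\mathfrak S_{1^{n-j}\times v}.$$
*Consequently,*
$$F_wF_u=\sum_{j=0}^{k}\sum_{v\in V_j}\langle P_j,v\rangle\,F_v .$$

### Previous proofs

- **Li** [Li, §2] uses the Billey–Jockusch–Stanley formula [BJS], leading monomials, and a four-part lemma comparing monomial coefficients. She adds the resulting inequalities over the Schubert expansion, which also uses the nonnegativity of the Schubert structure constants. Her second proof [Li, §4] uses the Pieri rule and the inverse Schubert–Kostka matrix.
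- **Assaf and Searles** [AS, §5.3] reprove the theorem with a better bound, using slide polynomials and a product rule for them.
- **Lam, Lee and Shimozono** [LLS, Theorem 3.5] prove that back stable Schubert polynomials form a basis of the ring of back symmetric power series. Eventual stabilization follows; see also [Nen, §3]. This is the simplest earlier route I know. Its work lies in the basis theorem, which rests on the construction of the back stable limits and on their triangularity with respect to monomials.
- **Hardt and Wallach** [HW1, Theorem 1.3] find the exact point of stabilization and prove a conjecture of Li. They use a colored shuffle algebra, increasing suffixes of reduced words, and differential operators on colored words. They extend the result to double Grothendieck polynomials in [HW2].

### What is new

The contribution of this note is its proofs.

Section 2 derives Theorem 1 from (1) alone. It needs no monomial formula, leading terms, product rule, positivity, auxiliary basis or back stable ring. It shares with [LLS] the observation that symmetry in the first variables is preserved by products. We apply that observation at a single descent, the one just before the entry 1, and this gives the explicit bound immediately.

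Section 3 is not needed for Theorem 1. It continues the same argument to prove the Hardt–Wallach formula in about a page, for any number of factors.

The tools are standard. The substitution $R$ below goes back to Bergeron and Sottile [BS] and is used together with divided differences in [NST]. The fact that a product acquires no new descents is what Knutson calls dc-triviality [Kn]. Computing structure constants by an iterated Leibniz rule, as we do in Section 3, is also well established [Mac, GK].

## 2. Proof of Theorem 1

Expanding a polynomial $f$ in the Schubert basis and applying (1) gives
$$\langle f,v\rangle=\langle\partial_if,\,vs_i\rangle\qquad\text{whenever $i$ is a descent of $v$.}\tag{2}$$

**(a)** Let $R$ be the ring homomorphism $(Rf)(x_1,x_2,\dots)=f(0,x_1,x_2,\dots)$. It satisfies $\partial_iR=R\,\partial_{i+1}$ for $i\ge1$. We claim that for all $f$ and $v$,
$$\langle Rf,v\rangle=\langle f,1\times v\rangle.\tag{3}$$
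If $v=\mathrm{id}$, both sides are the constant term of $f$. Otherwise $v$ has a descent $i$, and $i+1$ is a descent of $1\times v$. By (2), induction on $\ell(v)$, and (2) again,
$$\langle Rf,v\rangle=\langle R\,\partial_{i+1}f,\,vs_i\rangle=\langle\partial_{i+1}f,\,1\times(vs_i)\rangle=\langle f,1\times v\rangle .$$
This proves (3). Taking $f=\mathfrak S_{1\times z}$ shows that $R\,\mathfrak S_{1\times z}=\mathfrak S_z$ for every $z$. Hence $RP_{n+1}=P_n$, and (3) with $f=P_{n+1}$ is (a).

**(b)** Let $n\ge1$ and $v\in V_n$. Then $v(i+1)=1$ for some $i\ge1$. The $i$ entries before this 1 are all larger than it, so $i$ is a descent of $v$ and
$$i\le\ell(v)=\deg P_n=k.$$
By (2), $\partial_iP_n\neq0$, so one of the two factors of $P_n$ is not symmetric in $x_i,x_{i+1}$. By (1), $i$ is then a descent of $1^n\times w$ or of $1^n\times u$, which forces $i>n$. Therefore $n<k$. In particular, $V_j=\varnothing$ for all $j>k$.

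By (a) and induction on $n$,
$$P_n=\sum_{j=0}^{n}\sum_{v\in V_j}\langle P_j,v\rangle\,\mathfrak S_{1^{n-j}\times v}.$$
Dropping the empty sets gives the first formula in (b). It is a finite sum whose index set and coefficients do not depend on $n$. Coefficientwise limits commute with finite sums and products, so letting $n\to\infty$ gives the second formula. ∎

**Remarks.**

1. The proof works unchanged for any number of factors, with $k$ the sum of their lengths.
2. The existence of the limit $F_z$ need not be assumed. By (1), $\mathfrak S_{1^{n+1}\times z}$ is symmetric in $x_1,\dots,x_{n+1}$, and $R$ sends it to $\mathfrak S_{1^n\times z}$. So each monomial in $x_1,\dots,x_n$ has the same coefficient in these two polynomials.

## 3. The exact point of stabilization

In Section 2 we moved the entry 1 one step to the left. Moving it all the way to the front gives the sharp result. We now use one more classical fact: *Schubert polynomials have nonnegative coefficients in the monomial basis.* See [BJS], or [NST, §1] for a derivation from (1) in a few lines.

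Let $w_1,\dots,w_m\in S_\infty$, put $P_n=\prod_a\mathfrak S_{1^n\times w_a}$, and define $V_n$ as before. Call a position $j$ *active* for a permutation $z$ if $z(j)>z(q)$ for some $q>j$. Equivalently, the $j$th entry of the Lehmer code of $z$ is nonzero. Let $t_j$ be the number of indices $a$ such that $j$ is active for $w_a$, and set
$$h(i)=t_1+\dots+t_i-i,\qquad b=\max_{i\ge0}h(i).$$
Here $h(0)=0$, and the maximum exists because $t_j=0$ for large $j$.

**Theorem 2** (Hardt and Wallach [HW1, Theorem 1.3], for $m=2$). *For $n\ge0$, the set $V_n$ is nonempty if and only if $n\le b$.*

We deduce this from a statement about a single product.

**Proposition 3.** *Some $v$ with $v(1)\neq1$ occurs in $P=\prod_a\mathfrak S_{w_a}$ if and only if $h(i)\ge0$ for some $i\ge1$.*

*Proof of Theorem 2.* Since $P_0\ne0$, the set $V_0$ is nonempty. Let $n\ge1$. Replacing each $w_a$ by $1^n\times w_a$ puts $n$ zeros in front of the sequence $(t_j)$. The values of $h$ at $1,2,\dots$ then become
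$$-1,\ \dots,\ -n,\ h(1)-n,\ h(2)-n,\ \dots.$$
One of these is nonnegative exactly when $b\ge n$. Apply Proposition 3. ∎

*Proof of Proposition 3.*

**Step 1: detecting $v(1)\neq1$.** Put $D_i=\partial_1\partial_2\cdots\partial_i$ for $i\geq1$. If $v(i+1)=1$, then $i$ applications of (2) give
$$\langle P,v\rangle=\langle D_iP,\,vs_i\cdots s_1\rangle.$$
If $v(1)=1$, then $D_i\mathfrak S_v=0$ for every $i$. Indeed, $\partial_2\cdots\partial_i\mathfrak S_v$ is zero or a Schubert polynomial whose index still fixes 1, so $\partial_1$ kills it. Hence some $v$ with $v(1)\ne1$ occurs in $P$ if and only if $D_iP\ne0$ for some $i\ge1$.

**Step 2: expanding $D_iP$ without cancellation.** Put $\alpha_j=x_{j+1}-x_j$. The map $f\mapsto s_jf=f+\alpha_j\partial_jf$ is multiplicative, so
$$\partial_j(f_1\cdots f_r)=\sum_{\varnothing\ne A\subseteq\{1,\dots,r\}}\alpha_j^{|A|-1}\prod_{p\in A}\partial_jf_p\prod_{p\notin A}f_p.\tag{4}$$
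Also, $\partial_j\alpha_{j+1}=1$ and $\partial_j\alpha_q=0$ for $q>j+1$.

Compute $D_iP$ by applying (4) in rounds $j=i,i-1,\dots,1$. Treat each copy of an $\alpha_q$ as a separate factor, and discard terms with a zero factor. By induction, each term present just before round $j$ has the form
$$\mathfrak S_{z_1}\cdots\mathfrak S_{z_m}\cdot\alpha_{j+1}^{\,e_{j+1}}\cdot(\text{a product of factors $\alpha_q$ with $q>j+1$}),$$
where $z_a$ is obtained from $w_a$ by rearranging entries in positions greater than $j$. Initially $z_a=w_a$ and $e_{i+1}=0$.

Call a factor *available* if $\partial_j$ does not kill it. The available factors are the $e_{j+1}$ copies of $\alpha_{j+1}$ and those $\mathfrak S_{z_a}$ for which $j$ is a descent of $z_a$. Each nonempty set $A$ of available factors produces a term of the required form for the next round, with
$$e_j=|A|-1.$$

At the point $(x_1,x_2,x_3,\dots)=(1,2,3,\dots)$, every $\alpha_q$ and every Schubert polynomial is positive. So $D_iP\neq0$ if and only if some term survives all $i$ rounds.

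**Step 3: necessity.** If $j$ is a descent of $z_a$ just before round $j$, then $j$ is active for $w_a$. Along the history of a surviving term we therefore have
$$e_j\le e_{j+1}+t_j-1\qquad(1\le j\le i).$$
Adding these inequalities gives $0\le e_1\le h(i)$.

**Step 4: sufficiency.** Suppose that $h$ is nonnegative at some positive integer. Let $i$ be the largest index with $h(i)=b$. Then $i\ge1$, and $h(i+1)<h(i)$ gives $t_{i+1}=0$.

In every round, take $A$ to be the set of all available factors. We show by descending induction that just before round $j$,
$$e_{j+1}=b-h(j),\qquad z_a(j+1)=\min_{q>j}w_a(q)\quad\text{for all }a.\tag{5}$$
For $j=i$, this holds because $h(i)=b$ and $t_{i+1}=0$.

Assume (5) for $j$. Since $z_a(j)=w_a(j)$, the position $j$ is a descent of $z_a$ exactly when it is active for $w_a$. Hence
$$|A|=e_{j+1}+t_j=b-h(j-1)+1\ge1.$$
So the term survives round $j$, with $e_j=b-h(j-1)$. This round also puts the smaller of $z_a(j)$ and $z_a(j+1)$ in position $j$, for every $a$. This gives (5) for $j-1$. The term therefore survives all rounds, and $D_iP\neq0$. ∎

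### Li's second theorem and her conjecture

Take two factors $w,u$, and let $\lambda_i(z)$ count the active positions of $z$ that are at most $i$. Then
$$b=\max_{i\ge0}\bigl(\lambda_i(w)+\lambda_i(u)-i\bigr),$$
which is the formula of [HW1]. As in Li's examples and in [HW1], the *stability number* is the last $n$ with $V_n\ne\varnothing$. By Theorem 2 it equals $b$. The assertions of [Li, Theorem 1.2] follow.

- If $V_n=\varnothing$, then $V_j=\varnothing$ for all $j>n$.
- Since $\lambda_i(u)\le i$, the number $b$ is at most the number of nonzero entries in the code of $w$, and likewise for $u$. In particular, $b$ is at most the length of either code.
- If $w=u$ is Grassmannian and $w(1)\neq1$, its active positions are $1,\dots,w^{-1}(1)-1$. Hence $b=w^{-1}(1)-1$.

The first two statements hold for all $w,u$, as Li conjectured and as Hardt and Wallach first proved.

**Example.** For $w=3241$ and $u=4312$, we have $(t_j)=(2,2,1,0,\dots)$, so $h(0),h(1),\ldots=0,1,2,2,1,\dots$. Thus $b=2$, in agreement with the computation in [Li, §1].
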